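# Shift bimodules for Cherednik algebras of finite Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginzburg, Gordon and Stafford showed, under a hypothesis on the parameter, that the shift bimodules of the type $A$ rational Cherednik algebra degenerate to the powers $A^m$ of the module of diagonally alternating polynomials. We prove this for every parameter and every $m$ in types $A$, $B$, $D$ and $I_2(k)$. We also remove the hypothesis from their description of these bimodules by hamiltonian reduction. For any finite Coxeter group and any parameter we construct explicit bimodules that degenerate to the symbolic powers $A^{(m)}$. They equal the shift bimodules when the intermediate parameters are spherical. Finally, we show that $A^m\neq A^{(m)}$ for all $m\geq2$ in types $H_3$, $H_4$, $E_7$ and $E_8$, so that the type $A$ formula is false for these groups.

## 1. Introduction

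**1.1.** Let $W$ be a finite Coxeter group, acting on the complexification $\mathfrak h$ of a real reflection representation of dimension $n$. Fixed vectors are allowed. Let $S$ be the set of all reflections, with roots $\alpha_s\in\mathfrak h^*$ and coroots $\alpha_s^\vee\in\mathfrak h$. Put $\delta=\prod_{s\in S}\alpha_s$ and $\mathfrak h^{\rm reg}=\{\delta\ne0\}$.

A *parameter* is a conjugation invariant function $c:S\to\mathbb C$. The rational Cherednik algebra $\mathsf H_c\subset\mathcal D(\mathfrak h^{\rm reg})*W$ is generated by $\mathbb C[\mathfrak h]$, $W$ and the Dunkl operators
$$D_c(y)=\partial_y-\sum_{s\in S}c_s\frac{\langle y,\alpha_s\rangle}{\alpha_s}(1-s),\qquad y\in\mathfrak h .$$
Write $e$ for the trivial idempotent and $\mathsf U_c=e\mathsf H_ce$. We call $c$ *spherical* if $\mathsf H_ce\mathsf H_c=\mathsf H_c$. We identify $e(\mathcal D(\mathfrak h^{\rm reg})*W)e$ with $\mathscr D=\mathcal D(\mathfrak h^{\rm reg})^W$, and filter its subspaces by the order of differential operators.

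**1.2.** The *shift bimodules* are
$${}_{c}\mathsf P_{c-1}=e\mathsf H_c\delta e,\qquad {}_{c-1}\mathsf Q_{c}=e\delta^{-1}\mathsf H_ce,$$
together with their products in $\mathscr D$:
$${}_{c+m}\mathsf P_c={}_{c+m}\mathsf P_{c+m-1}\cdots{}_{c+1}\mathsf P_c,\qquad {}_c\mathsf Q_{c+m}={}_c\mathsf Q_{c+1}\cdots{}_{c+m-1}\mathsf Q_{c+m}.$$
Set $V=\mathfrak h\times\mathfrak h^*$, $A^0=\mathbb C[V]^W$ and $A=\mathbb C[V]^{\rm sign}$. For $m\geq1$, let $A^m$ be the span of the products of $m$ elements of $A$.

Suppose that $W=S_n$ and that $c+1,\dots,c+m-1$ are spherical ("good", in the language of [GGS]). Ginzburg, Gordon and Stafford [GGS, Theorems 1.6 and 1.7] realise ${}_c\mathsf Q_{c+m}$ by quantum hamiltonian reduction and deduce that
$$\operatorname{gr}{}_{c+m}\mathsf P_c=\delta^mA^m,\qquad \operatorname{gr}{}_c\mathsf Q_{c+m}=\delta^{-m}A^m.\tag{1.2.1}$$
This formula, which goes back to [GS], is what connects $\mathsf U_c$ with the Hilbert scheme of the plane. We ask for which parameters and which groups it holds. The answer involves the *symbolic powers*
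$$A^{(m)}=\mathbb C[V]^{{\rm sign}^m}\cap\bigcap_{s\in S}I_s^m,\qquad I_s=(\alpha_s,\alpha_s^\vee)\subset\mathbb C[V].$$
One has $A^m\subseteq A^{(m)}$, with equality for $m=0,1$.

**1.3.** For the infinite families no hypothesis is needed.

**Theorem.** *Suppose that each irreducible factor of $W$ has type $A$, $B$, $D$ or $I_2(k)$. Then, for every $m\geq1$, one has $A^m=A^{(m)}$, and (1.2.1) holds for every parameter $c$.*

**1.4.** The same is true of the description by hamiltonian reduction. Let $\mathfrak G=\mathfrak{gl}_n\times\mathbb C^n$, and let $\tau:\mathfrak{gl}_n\to\mathcal D(\mathfrak G)$ be the differential of the $GL_n$-action on functions. Let $\mathfrak D_c$ be the quotient of $\mathcal D(\mathfrak G)$ by the left ideal generated by the elements $\tau(\xi)-c\operatorname{Tr}\xi$.

**Theorem.** *Let $W=S_n$ and $\mathfrak h=\mathbb C^n$. For every $c\in\mathbb C$ and $m\geq1$ there is a filtered isomorphism of $(\mathsf U_{c-m},\mathsf U_c)$-bimodules $\mathfrak D_{c+1}^{\det^{-m}}\cong{}_{c-m}\mathsf Q_c$.*

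**1.5.** For general $W$ we define in 3.1 a bimodule ${}_{c+m}\mathsf B_c\subset\mathscr D$, by an explicit divisibility condition along each reflection hyperplane.

**Theorem.** *Let $W$ be any finite Coxeter group and $c$ any parameter.*

1. *For all $m\in\mathbb Z$ one has $\operatorname{gr}{}_{c+m}\mathsf B_c=\delta^mA^{(|m|)}$.*
2. *If $m\geq1$ and $c+1,\dots,c+m-1$ are spherical, then ${}_{c+m}\mathsf P_c={}_{c+m}\mathsf B_c$ and ${}_c\mathsf Q_{c+m}={}_c\mathsf B_{c+m}$.*

**1.6.** The symbolic powers cannot be avoided.

**Theorem.** *If $W$ has a factor of type $H_3$, $H_4$, $E_7$ or $E_8$, then $A^m\neq A^{(m)}$ for every $m\geq2$. Hence both equalities in (1.2.1) fail whenever $m\ge2$ and $c+1,\dots,c+m-1$ are spherical.*

Thus the validity of (1.2.1) is decided for every irreducible group except $F_4$ and $E_6$, which we leave open. For the six groups outside Theorem 1.3, we also do not know whether the hypothesis of Theorem 1.5(2) can be dropped.

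**1.7. Earlier work.** In type $A$ the equality $A^m=A^{(m)}$ is due to Haiman [Ha]; see also [BCS]. In type $B_n$, Oblomkov [Ob, Theorem A] recently proved it for $m\geq m_0(n)$, with an ineffective bound. Theorem 1.3 gives it for all $m$, and in type $D$ as well. Whether the ordinary and symbolic powers define the same blow-up of $V/W$ in general is left open in [Ki] and [Ob]. Corollary 7.3 shows that they do not.

Translation bimodules have been obtained by quantising sheaves on partial resolutions of $V/W$ in [Lo, BAL]. A trigonometric analogue, with symbolic powers as its classical limit, is constructed in [GKO] and is shown there to be generated in degree one for $GL_n$. What Theorem 1.5 adds is an explicit model, valid for all Coxeter groups and all parameters.

For Weyl groups and constant spherical parameters, Kivinen [Ki, Theorem 4.3] states that the shift bimodules degenerate to symbolic powers. His argument passes from an equality of torsion-free modules in codimension one to a global equality. That step needs a depth estimate, and we do not rely on it.

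Several of our methods are borrowed.

- Describing Hecke algebras by conditions along hyperplanes goes back to [GKV].
- The weight estimate in 4.2 is the technique of Teleman [Te] and Halpern-Leistner [HL].
- The use of classical invariant theory follows the appendix of [GG].
- The use of Cohen–Macaulay sheaves and vanishing on a partial resolution follows [Lo, BAL].
- Section 7 exploits the behaviour of the exceptional characters under a shift of parameter, found by Opdam [Op].

**1.8.** Section 2 contains preliminaries, and Section 3 constructs the bimodules $\mathsf B$. Theorems 1.3–1.6 are then proved in Sections 4–7, in that order.

## 2. Notation and alternating polynomials

**2.1. Filtrations.** Write $\Gamma$ for the order filtration, so that $\operatorname{gr}\mathscr D$ is the domain $\mathbb C[\mathfrak h^{\rm reg}\times\mathfrak h^*]^W$. Two nested subspaces of $\mathscr D$ with the same associated graded space are equal. Let ${}_{c+m}\mathsf T_c$ denote ${}_{c+m}\mathsf P_c$, $\mathsf U_c$ or ${}_{c+m}\mathsf Q_c$, according as $m$ is positive, zero or negative.

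Given a bihomogeneous $f\in\mathbb C[V]$, substituting Dunkl operators for the variables in $\mathfrak h$ gives an element $\tilde f\in\mathsf H_c$ with symbol $f$. If $f\in A$, then $e\tilde f\delta e$ and $e\delta^{-1}\tilde fe$ have symbols $\delta f$ and $\delta^{-1}f$. If $f\in A^0$, then $e\tilde fe$ and $e\delta^{-1}\tilde f\delta e$ have symbol $f$. Taking products gives
$$\delta^mA^{|m|}\subseteq\operatorname{gr}{}_{c+m}\mathsf T_c.\tag{2.1.1}$$

**2.2. Passing to stabilisers.** For a linear character $\chi$ of $W$ and an invariant function $k:S\to\mathbb N$, put
$$A_W(\chi,k)=\mathbb C[V]^\chi\cap\bigcap_{s\in S} I_s^{k_s}.$$
The stabiliser $W_p$ of a point $p\in V$ is a parabolic subgroup, and every parabolic subgroup arises in this way.

The completion of the $A^0$-module $\mathbb C[V]$ at the image of $p$ is $\prod_{q\in Wp}\widehat{\mathcal O}_{V,q}$. Completion is exact, and $I_s$ is the unit ideal at $p$ unless $s\in W_p$. Project to the factor at $p$ and translate $p$ to the origin. This identifies the completion of $A_W(\chi,k)$ with the completion of $A_{W_p}(\chi,k)$ at the origin, compatibly with products.

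A finitely generated graded module is zero exactly when its completion at the origin is zero. Hence
$$\text{the image of }p\text{ lies in }\operatorname{Supp}(A^{(m)}/A^m)\iff A^{(m)}\neq A^m\text{ for }W_p.\tag{2.2.1}$$

For a product of groups, both $A^m$ and $A^{(m)}$ are the tensor products of the corresponding spaces for the factors. A trivial summand of $\mathfrak h$ tensors both with a polynomial ring.

**2.3. Lemma.** *If $W$ has rank at most two, then $A^m=A^{(m)}$ for all $m$.*

*Proof.* In rank one, both spaces are spanned by the monomials with degree in $m+2\mathbb N$.

Let $W=I_2(k)$, and let $\zeta$ be a primitive $k$th root of unity. Choose coordinates $a=(a_1,a_2)$ and $b=(b_1,b_2)$ on $V$ in which the reflections are $(a,b)\mapsto(\zeta^jb,\zeta^{-j}a)$. The element $q=a_1b_2-a_2b_1$ lies in $A$ and vanishes to order exactly one along each $V^s$. The substitution $a=\xi z$, $b=\eta z$, where $z=(z_1,z_2)$, gives
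$$\mathbb C[V]/(q)\cong\bigoplus_d\mathbb C[\xi,\eta]_d\otimes\mathbb C[z]_d,$$
with $W$ acting on the first factor.

Let $f\in A^{(m)}$ be homogeneous of degree $d$. Its image is divisible by each $(\xi-\zeta^j\eta)^m$, so it lies in
$$(\xi^k-\eta^k)^m\,\mathbb C[\xi,\eta]^W_{d-km}\otimes\mathbb C[z]_d.$$
This space is spanned by products of $m$ elements of $(\xi^k-\eta^k)\mathbb C[z]_k$ and one element of $\mathbb C[\xi,\eta]^W_{d-km}\otimes\mathbb C[z]_{d-km}$. These factors lift to $A$ and to $A^0$ respectively. Thus $f=f'+qf''$ with $f'\in A^m$. Comparing characters and orders of vanishing shows that $f''\in A^{(m-1)}$, and we conclude by induction on $m$. ∎

## 3. Bimodules defined in codimension one

**3.1.** Fix $s\in S$ and write $\mathfrak h=\mathfrak h^s\oplus\mathbb C\alpha_s^\vee$. Put
$$K=\mathbb C(\mathfrak h^s),\qquad t=\alpha_s,\qquad u=t^2,\qquad\vartheta=\tfrac12t\partial_t .$$
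Note that $\delta/t$ is a unit of $K[[u]]$. Since each $D\in\mathscr D$ commutes with $s$, it has a unique Laurent expansion
$$D=\sum_{j\gg-\infty}u^jp_j(\vartheta),\qquad p_j\in\mathcal D(K)[\vartheta].$$
Write $[z]_r=z(z-1)\cdots(z-r+1)$ for $r>0$, and $[z]_r=1$ for $r\leq0$.

For $m\in\mathbb Z$, define ${}_{c+m}\mathsf B_c$ to be the set of $D\in\mathscr D$ such that, for every $s$ and $j$,
$$[\vartheta]_{-j}\,[\vartheta-c_s-\tfrac12]_{m-j}\quad\text{divides}\quad p_j(\vartheta).\tag{3.1.1}$$

**3.2. Lemma.** *For all $c$ and all $m,m'\in\mathbb Z$:*

1. ${}_{c+m+m'}\mathsf B_{c+m}\cdot{}_{c+m}\mathsf B_c\subseteq{}_{c+m+m'}\mathsf B_c$;
2. $\operatorname{gr}{}_{c+m}\mathsf B_c\subseteq\delta^mA^{(|m|)}$.

*Proof.* (1) We have $u^{j'}p'(\vartheta)\,u^jp(\vartheta)=u^{j+j'}p'(\vartheta+j)p(\vartheta)$. For all integers $r,r'$, the polynomial $[z]_{r+r'}$ divides $[z-r]_{r'}[z]_r$. Apply this with $(z,r,r')$ equal to $(\vartheta,-j,-j')$ and to $(\vartheta-c_s-\frac12,\,m-j,\,m'-j')$.

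(2) Let $\sigma$ be the symbol of $D\in{}_{c+m}\mathsf B_c$. Let $t^\vee$ be the symbol of $\partial_t$, which is a multiple of $\alpha_s^\vee$. By (3.1.1), the expansion of $\sigma$ in $t$ and $t^\vee$ involves only monomials $t^{2j+q}(t^\vee)^q$ with
$$q\geq\max(0,-j)+\max(0,m-j).$$
In such a monomial the exponent of $t$ is at least $m$, and the total degree is at least $\max(0,2m)=m+|m|$. So $\delta^{-m}\sigma$ has no pole along $t=0$ and vanishes to order at least $|m|$ along $V^s$. This holds for every $s$, and $\delta^{-m}\sigma$ has character ${\rm sign}^m$. ∎

**3.3. Proposition.** *For every $c$ one has $\mathsf U_c={}_c\mathsf B_c=e\delta^{-1}\mathsf H_{c+1}\delta e$. For every $m\in\mathbb Z$ one has ${}_{c+m}\mathsf T_c\subseteq{}_{c+m}\mathsf B_c$, with equality if $|m|\leq1$, and*
$$\delta^mA^{|m|}\subseteq\operatorname{gr}{}_{c+m}\mathsf T_c\subseteq\operatorname{gr}{}_{c+m}\mathsf B_c\subseteq\delta^mA^{(|m|)}.\tag{3.3.1}$$

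The first assertion recovers the shift isomorphism of [BEG, Proposition 4.1].

*Proof.* By 2.1 and Lemma 3.2, it is enough to prove the inclusions
$$\begin{aligned}e\mathsf H_ce&\subseteq{}_c\mathsf B_c,& e\mathsf H_c\delta e&\subseteq{}_c\mathsf B_{c-1},\\ e\delta^{-1}\mathsf H_ce&\subseteq{}_{c-1}\mathsf B_c,& e\delta^{-1}\mathsf H_c\delta e&\subseteq{}_{c-1}\mathsf B_{c-1}.\end{aligned}$$
Fix $s$ and put $\gamma=c_s+\frac12$. A word in the generators of $\mathsf H_c$ depends polynomially on $c$. So do the remainders on division by the monic polynomials in (3.1.1). We may therefore assume that $\gamma\notin\mathbb Z$.

The two factors in (3.1.1) are then coprime. For $f\in K$ we have $D(fu^\lambda)=\sum_j(p_j(\lambda)f)u^{\lambda+j}$. Hence (3.1.1) at $s$ is equivalent to
$$D\,K[[u]]\subseteq K[[u]]\quad\text{and}\quad D\,u^\gamma K[[u]]\subseteq u^{\gamma+m}K[[u]].\tag{3.3.2}$$

Let $F$ be $K((t))$ or $u^\gamma K((t))$, where $s$ negates $t$ and fixes $K$ and the symbol $u^\gamma$. Let $\Lambda\subset F$ be $K[[t]]$ or $t^{-1}u^\gamma K[[t]]$ respectively. Then $\mathbb CW\otimes_{\langle s\rangle}F$ is a $\mathcal D(\mathfrak h^{\rm reg})*W$-module.

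Its subspace $\mathbb CW\otimes_{\langle s\rangle}\Lambda$ is stable under $\mathsf H_c$. Indeed, by equivariance it suffices to apply the Dunkl operators to $1\otimes\Lambda$. Each $\alpha_{s'}$ with $s'\neq s$ is a unit of $K[[t]]$, and derivatives along $\mathfrak h^s$ preserve $\Lambda$. The remaining operator $\partial_t-c_st^{-1}(1-s)$ lowers degrees in $t$ by one and kills both $1$ and $t^{-1}u^\gamma$. So it too preserves $\Lambda$.

The invariants in these two $\mathsf H_c$-modules are $K[[u]]$ and $u^\gamma K[[u]]$. Their sign components are $\delta K[[u]]$ and $\delta u^{\gamma-1}K[[u]]$. The four inclusions now follow from the criterion (3.3.2), used for $c$ and for $c-1$. ∎

## 4. The classical groups and the proof of Theorem 1.3

**4.1.** In 4.1–4.3 we take $\ell\in\{1,2\}$ and $W=(\mathbb Z/\ell)\wr S_n$, acting on $V=(\mathbb C^2)^n$ with coordinates $(x_i,y_i)$.

Let $E=\bigoplus_{j\in\mathbb Z/\ell}E_j$ with $E_j=\mathbb C^n$, and let $G=\prod_jGL(E_j)$, with Lie algebra $\mathfrak g$. Let $\mathbb M$ be the space of quadruples $(X,Y,v,w)$, where $X,Y\in\operatorname{End}E$ have degree one, $v\in E_0$ and $w\in E_0^*$. The moment map is $\mu=[X,Y]+vw$. Let $\mathbb M^{\rm st}$ be the open set where $v$ generates $E$ under $X$ and $Y$.

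We use the following standard facts [Na, CB, Ku]. The group $G$ acts freely on $\mathbb M^{\rm st}$, and $\mu$ is smooth there. The quotient
$$\mathcal H=(\mu^{-1}(0)\cap\mathbb M^{\rm st})/G$$
is the Hilbert scheme of $\mathbb Z/\ell$-stable subschemes of $\mathbb C^2$ whose coordinate ring is $n$ copies of the regular representation. The Hilbert–Chow map $\pi:\mathcal H\to V/W$ is a projective symplectic resolution. It is an isomorphism over $V^\circ/W$, where $V^\circ$ is the free locus. It is semismall [Ka, Lemma 2.11], so the preimage of a closed set of codimension at least four has codimension at least two.

For $\theta\in\mathbb N^\ell$, let $L_\theta=\bigotimes_j(\wedge^nE_j)^{\otimes\theta_j}$, and let $\mathcal L_\theta$ be the associated line bundle on $\mathcal H$. By Weyl's first fundamental theorem, all invariants of mixed tensors are obtained by contraction. This gives:

**(4.1.1)** *The space $(\mathbb C[\mathbb M]\otimes L_\theta)^G$ is spanned over $\mathbb C[\mathbb M]^G$ by products that have, for each $j$, exactly $\theta_j$ factors $a_1v\wedge\dots\wedge a_nv$, where the $a_i$ are words in $X,Y$ of length $j$ modulo $\ell$.*

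**4.2.** The next result is needed for all $\theta$, and not only for large multiples of $\theta$.

**Proposition.** *For every $\theta\in\mathbb N^\ell$, the restriction map $(\mathbb C[\mathbb M]\otimes L_\theta)^G\to H^0(\mathcal H,\mathcal L_\theta)$ is surjective.*

*Proof.* Put $T=\wedge^p\mathfrak g\otimes L_\theta$, for any $p\geq0$. We claim that
$$H^i_{\mathbb M\smallsetminus\mathbb M^{\rm st}}(\mathbb M,\mathcal O\otimes T)^G=0\quad\text{for all }i.\tag{4.2.1}$$
Granting this, $H^i(\mathbb M^{\rm st},\mathcal O\otimes T)^G$ vanishes for $i>0$ and equals $(\mathbb C[\mathbb M]\otimes T)^G$ for $i=0$. On $\mathbb M^{\rm st}$ the sheaves $\mathcal O\otimes T$ are the terms of the Koszul resolution of $\mathcal O_{\mu^{-1}(0)}\otimes L_\theta$, so the proposition follows.

To prove the claim we stratify $\mathbb M\smallsetminus\mathbb M^{\rm st}$. For $0\neq\beta\in\mathbb N^\ell$, let $\Sigma_\beta$ be the locus where the subspace generated by $v$ has codimension $\beta_j$ in $E_j$. The union of the strata with $\sum\beta_j\geq k$ is closed. Each stratum with $\sum\beta_j=k$ is closed in the complement of the strata with larger sum.

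Fix a nonempty $\Sigma_\beta$ and a graded splitting $E=E'\oplus E''$ with $\dim E''=\beta$. Let $G_\beta$ be the parabolic subgroup preserving $E'$. Let $\mathbb M'\subset\mathbb M$ be the subspace where $v\in E'$ and $X,Y$ preserve $E'$. Let $\Omega\subset\mathbb M'$ be the open set where $v$ generates $E'$. Taking the subspace generated by $v$ defines an equivariant morphism $\Sigma_\beta\to G/G_\beta$, so
$$\Sigma_\beta=G\times_{G_\beta}\Omega.$$
Thus $\Sigma_\beta$ is smooth. Its normal bundle $\mathcal N$ has rank $r=d'-d$, where
$$d=\dim G/G_\beta=\sum_j(n-\beta_j)\beta_j,\qquad d'=\dim\mathbb M/\mathbb M'=\beta_0+2\sum_j(n-\beta_j)\beta_{j+1}.$$
Moreover, $\mathcal N|_\Omega$ is a quotient of the trivial bundle with fibre $\mathbb M/\mathbb M'$.

The only nonzero local cohomology sheaf of $\mathcal O\otimes T$ along $\Sigma_\beta$ has an exhaustive filtration with factors
$$\mathcal F_k=\operatorname{Sym}^k\mathcal N\otimes\det\mathcal N\otimes T,\qquad k\geq0.$$
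Removing the strata one at a time, we see that it suffices to prove $H^*(\Sigma_\beta,\mathcal F_k)^G=0$.

Let $z\in\mathbb C^\times$ act by $1$ on $E'$ and by $z$ on $E''$. The weights of this action are as follows.

- $\mathbb M/\mathbb M'$ has weight $1$.
- The nilradical $\mathfrak u$ of $\operatorname{Lie}G_\beta$ has weight $-1$.
- The weights of $T$ are at least $-d$, since $L_\theta$ has weight $\sum\theta_j\beta_j\geq0$.
- $\mathbb M'$ has weights $0$ and $-1$, and $\Omega$ is the preimage of an open subset of its weight zero part.

By the last point, $\Omega$ has a finite $\mathbb C^\times$-stable affine cover such that the functions on all intersections have nonnegative weights. The Čech complex then shows that every weight of $H^*(\Omega,\mathcal F_k|_\Omega)$ is at least
$$k+r-d\ \geq\ d'-2d\ =\ \beta_0+\sum_j(\beta_j-\beta_{j+1})^2\ >\ 0 .$$

Finally, $H^*(\Sigma_\beta,\mathcal F_k)^G$ is the limit of a spectral sequence with terms $H^a(G_\beta,H^b(\Omega,\mathcal F_k|_\Omega))$. Each term is a subquotient of the Levi invariants in $\wedge^a\mathfrak u^*\otimes H^b(\Omega,\mathcal F_k|_\Omega)$. All weights of this space are positive, so it has no such invariants. This proves (4.2.1). ∎

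**4.3.** Embed $W$ in $G$ by letting permutations act on every $E_j$ and, if $\ell=2$, letting sign changes act on $E_1$ only. Let $\chi_j$ be the character of $W$ on $\wedge^nE_j$. The space $A_{[j]}=\mathbb C[V]^{\chi_j}$ is spanned by the determinants $\det(a_i(x_k,y_k))$, where the $a_i$ are monomials of degree $j$ modulo $\ell$.

For $\theta\neq0$, put $\chi_\theta=\prod\chi_j^{\theta_j}$ and $k_s=\sum_{j:\chi_j(s)=-1}\theta_j$, and define
$$A^\theta=\prod_jA_{[j]}^{\theta_j}\ \subseteq\ A^{(\theta)}=A_W(\chi_\theta,k).$$

**Theorem.** *One has $A^\theta=A^{(\theta)}$.*

*Proof.* Define a $W$-equivariant map $\iota:V\to\mu^{-1}(0)$ by taking $X=\operatorname{diag}(x_i)$ and $Y=\operatorname{diag}(y_i)$ as maps $E_j\to E_{j+1}$, with $v=(1,\dots,1)$ and $w=0$. It sends $V^\circ$ into $\mathbb M^{\rm st}$ and induces the inverse of $\pi$ over $V^\circ/W$. So $\iota^*$ identifies rational sections of $\mathcal L_\theta$ with rational functions on $V$ of character $\chi_\theta$. By Proposition 4.2 and (4.1.1), it identifies $H^0(\mathcal H,\mathcal L_\theta)$ with $A^\theta$.

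Let $Z\subset V/W$ be the image of the set of points whose stabiliser has rank at least two. It has codimension at least four. By 2.2 and the rank one case of Lemma 2.3, the module $A^{(\theta)}/A^\theta$ is supported on $Z$.

Hence each $f\in A^{(\theta)}$ defines a section of $\mathcal L_\theta$ that is regular outside $\pi^{-1}(Z)$. This set has codimension at least two in the smooth variety $\mathcal H$. So the section is regular everywhere, and $f\in A^\theta$. ∎

**4.4. Proof of Theorem 1.3.** By (3.3.1) it suffices to show that $A^m=A^{(m)}$. By 2.2 we may treat the irreducible factors separately. Dihedral groups are covered by Lemma 2.3. Type $A$ is Theorem 4.3 with $\ell=1$, and type $B$ is Theorem 4.3 with $\ell=2$ and $\theta=(0,m)$.

In type $D_n$ we have $A=A_{[0]}\oplus A_{[1]}$, where the summands are those defined for $B_n$. The sign change in $(x_1,y_1)$ normalises the group, so it preserves $A^{(m)}$. Let $f\in A^{(m)}$ be an eigenvector for it. Since $f$ is invariant under even sign changes, it is either even in every pair $(x_i,y_i)$ or odd in every pair.

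In the first case $f\in A^{(\theta)}$ for $\theta=(m,0)$. In the second case $f$ vanishes on each subspace $x_i=y_i=0$, so $f\in A^{(\theta)}$ for $\theta=(m-1,1)$. Theorem 4.3 now gives
$$A^{(m)}\subseteq A_{[0]}^m+A_{[0]}^{m-1}A_{[1]}\subseteq A^m.\qquad∎$$

## 5. Hamiltonian reduction for arbitrary parameters

**5.1.** Let $W=S_n$ and $G=GL_n$. The argument in [GGS] uses projectivity of the shift bimodules, which can fail at aspherical parameters [GGS, Example 3.10]. We avoid it by defining the isomorphism in one step.

The function $\mathbf s(X,v)=\det(v,Xv,\dots,X^{n-1}v)$ on $\mathfrak G$ has character $\det^{-1}$. For $D\in\mathcal D(\mathfrak G)^{\det^{-m}}$, the operator $\mathbf s^{c+1-m}D\,\mathbf s^{-c-1}$ on $\{\mathbf s\neq0\}$ is $G$-invariant. Let $\Theta_{c,m}(D)\in\mathscr D$ be its restriction to the ring of invariant functions $\mathbb C[\mathfrak h]^W$.

The operators $\tau(\xi)-(c+1)\operatorname{Tr}\xi$ kill $\mathbf s^{-c-1}f$ for every invariant $f$. So we obtain a filtered map $\Theta_{c,m}:\mathfrak D_{c+1}^{\det^{-m}}\to\mathscr D$. If $D$ and $D'$ have characters $\det^{-p}$ and $\det^{-q}$, the definition gives
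$$\Theta_{c-q,p}(D)\,\Theta_{c,q}(D')=\Theta_{c,p+q}(DD').\tag{5.1.1}$$

We quote three results, all of which are proved in [GGS] for every $c\in\mathbb C$.

- (a) $\Theta_{c,0}$ is a filtered algebra isomorphism $\mathfrak D_{c+1}^G\to\mathsf U_c$ [GGS, Theorem 8.1].
- (b) The image of $\Theta_{c,1}$ is ${}_{c-1}\mathsf Q_c$ [GGS, Proposition 4.5].
- (c) $\operatorname{gr}\mathfrak D_{c+1}^{\det^{-m}}\cong A^m$ as $A^0$-modules [GGS, Lemma 4.4(1)].

**5.2. Proof of Theorem 1.4.** By (a) and (5.1.1), $\Theta_{c,m}$ is a map of bimodules.

For $\ell=1$ we have $T^*\mathfrak G=\mathbb M$. So (4.1.1), reductivity of $G$ and induction on order show that $\mathcal D(\mathfrak G)^{\det^{-m}}$ is spanned by products of $m$ operators of character $\det^{-1}$. By (b) and (5.1.1), the image of $\Theta_{c,m}$ is therefore ${}_{c-m}\mathsf Q_c$.

By (c), $\operatorname{gr}\Theta_{c,m}$ maps a torsion-free $A^0$-module of rank one to a torsion-free module. It is nonzero, because $\Theta_{c,m}(\mathbf s^m)=1$. Hence it is injective. It follows that $\Theta_{c,m}$ is injective and preserves the order of every element. ∎

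**5.3. Remark.** The comparison of shift functors in [GGS, Theorem 6.5] uses goodness of the parameters only through [GGS, Theorem 1.6]. That assumption can therefore be omitted there too. The separate condition on $n(c+1)$ is unaffected.

## 6. Freeness and the proof of Theorem 1.5

Throughout this section $W$ is arbitrary, $R=\mathbb C[\mathfrak h]^W$ and $\mathcal X=V/W$.

**6.1. A partial resolution.** The variety $\mathcal X$ has symplectic singularities [Be, Proposition 2.4], so it is canonical with trivial canonical class. Let $\nu_s$ be the order of vanishing along $V^s$. At a general point of the image of $V^s$, the variety $\mathcal X$ has a transversal $A_1$ singularity. Its exceptional divisor has discrepancy zero and valuation $\frac12\nu_s$.

We use two results of [BCHM]. First, any finite set of exceptional divisors of nonpositive discrepancy over a klt variety is the set of exceptional divisors of a projective birational morphism from a $\mathbb Q$-factorial variety (Corollary 1.4.3). Second, a klt pair that is projective over a base, with relatively big log canonical divisor, has a log canonical model over that base (Theorem 1.2).

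Let $\mathcal Y_0\to\mathcal X$ extract exactly the divisors $\frac12\nu_s$. It is crepant. Let $\Xi_0$ be the strict transform of the reduced image of $\{\delta=0\}$. Since $V\to\mathcal X$ is étale in codimension one and $\nu_s(\delta)=1$, for $m\geq0$ we have
$$H^0(\mathcal Y_0,m\Xi_0)=\{f\in\mathbb C(\mathcal X):\delta^mf\in\mathbb C[V],\ \nu_s(f)\geq0\text{ for all }s\}=\delta^{-m}A^{(m)}.$$

For small rational $\epsilon>0$ the pair $(\mathcal Y_0,\epsilon\Xi_0)$ is klt, and every divisor is big over $\mathcal X$. The log canonical model of this pair is
$$\mathcal Y=\operatorname{Proj}\bigoplus_{m\ge0}A^{(m)}.$$
The map $\mathcal Y_0\dashrightarrow\mathcal Y$ is a birational contraction. So $\mathcal Y\to\mathcal X$ is crepant, and $\mathcal Y$ has symplectic singularities and trivial canonical class.

The image $\Xi$ of $\Xi_0$ is an ample $\mathbb Q$-Cartier Weil divisor. On a common resolution, the pullback of $\Xi_0$ exceeds that of $\Xi$ by an effective divisor that is exceptional over $\mathcal Y$. Hence
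$$H^0(\mathcal Y,\mathcal O(m\Xi))=\delta^{-m}A^{(m)}.\tag{6.1.1}$$

**6.2. Lemma.** *The fibre $Z$ of $\mathcal Y\to\mathfrak h/W$ over the origin has dimension at most $n$.*

*Proof.* By [Ka, Theorems 2.3 and 2.5], $\mathcal Y$ has finitely many symplectic leaves, and the normalised closure of each has symplectic singularities. Let $(\Lambda,\omega)$ be a leaf, and let $\widetilde\Lambda\supset\Lambda$ be a resolution of its closure. Then $\omega$ extends to $\widetilde\Lambda$.

Scaling $\mathfrak h$ induces an action of $\mathbb C^\times$ on $\mathcal Y$. It preserves $\Lambda$, and $z^*\omega=z\omega$. Let $C\subseteq Z\cap\Lambda$ be smooth, irreducible and locally closed, and consider
$$a:\mathbb C^\times\times C\to\Lambda,\qquad a(z,p)=z^{-1}p.$$
The composite of $a$ with the map to $\mathcal X$ is independent of $z$. As $\widetilde\Lambda$ is proper over $\mathcal X$, the map $a$ extends, as a map to $\widetilde\Lambda$, over the generic point of $\{0\}\times C$. Thus $a^*\omega$ is regular there.

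But the restriction of $a^*\omega$ to $\{z\}\times C$ is $z^{-1}\omega|_C$. Hence $\omega|_C=0$, and $\dim C\leq\frac12\dim\Lambda\leq n$. ∎

**6.3. Proposition.** *For $m\geq1$, each homogeneous component of $A^{(m)}$ with respect to the degree on $\mathfrak h^*$ is a finitely generated free $R$-module.*

*Proof.* On a klt variety, the sheaf of a $\mathbb Q$-Cartier Weil divisor is Cohen–Macaulay [KM, Corollary 5.25]. By Lemma 6.2, the $n$ basic invariants generating $R$ cut out a subset of codimension $n$ in $\mathcal Y$. Their Koszul complex on $\mathcal O(m\Xi)$ therefore has homology only in degree zero.

The divisor $m\Xi-K_{\mathcal Y}$ is ample and $\mathcal X$ is affine. So Kawamata–Viehweg vanishing for $\mathbb Q$-Cartier Weil divisors [KMM, 1-2-5 and 1-2-6] gives $H^i(\mathcal Y,\mathcal O(m\Xi))=0$ for $i>0$.

The complex of global sections thus computes hypercohomology, and it has no homology in positive degrees. By (6.1.1), $\operatorname{Tor}_1^R(\mathbb C,A^{(m)})=0$. Each component is a finitely generated graded $R$-module, so it is free. ∎

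**6.4. Proof of Theorem 1.5(1).** By Proposition 3.3 we may assume that $m\neq0$. Put $F_k=\Gamma_k({}_{c+m}\mathsf B_c)$, and let $G_k$ be the component of degree $k$ in $\delta^mA^{(|m|)}$. By (3.3.1) there are exact sequences of finitely generated left $R$-modules
$$0\to F_{k-1}\to F_k\to G_k\to C_k\to0.$$
We must show that $C_k=0$.

*The module $F_k$ is reflexive over $R$.* Suppose that $D$ lies in every localisation of $F_k$ at a prime of height one. Its coefficients have no poles on $\mathfrak h^{\rm reg}$, so $D\in\Gamma_k\mathscr D$. For each $s$ there is $f\in R$, not identically zero on $\mathfrak h^s$, with $fD\in F_k$. Now $f$ is a unit of $K[[u]]$, and condition (3.1.1) is preserved by left multiplication by $K[[u]]$. Hence $D\in F_k$.

*The support of $C_k$ has codimension at least three.* By (3.3.1), $C_k$ is a quotient of a component of $A^{(|m|)}/A^{|m|}$. By (2.2.1) and Lemma 2.3, the latter module is supported at points $(x,y)$ whose stabiliser has rank at least three. The stabiliser of such an $x\in\mathfrak h$ also has rank at least three, which gives the assertion.

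Now assume inductively that $C_i=0$ for $i<k$. Then $F_{k-1}$ is free, by Proposition 6.3. Suppose that $C_k\neq0$, and localise at a minimal prime $\mathfrak p$ of its support. Let $J$ be the image of $F_k$ in $G_k$. Since $G_k$ is torsion-free, $C_k=H^0_{\mathfrak p}(C_k)$ embeds in $H^1_{\mathfrak p}(J)$. There is also an exact sequence
$$H^1_{\mathfrak p}(F_k)\to H^1_{\mathfrak p}(J)\to H^2_{\mathfrak p}(F_{k-1}).$$
The first term vanishes because $F_k$ is reflexive. The last vanishes because $F_{k-1}$ is free and $\mathfrak p$ has height at least three. This is a contradiction. ∎

**6.5. Proof of Theorem 1.5(2).** The case $m=1$ is part of Proposition 3.3. If $m\geq2$, then $c+1$ is spherical, and so
$$1\in e\delta^{-1}\mathsf H_{c+1}e\mathsf H_{c+1}\delta e={}_c\mathsf Q_{c+1}\cdot{}_{c+1}\mathsf P_c.$$
Lemma 3.2(1) then gives
$$\begin{aligned}{}_{c+m}\mathsf B_c&\subseteq{}_{c+m}\mathsf B_c\cdot{}_c\mathsf Q_{c+1}\cdot{}_{c+1}\mathsf P_c\subseteq{}_{c+m}\mathsf B_{c+1}\cdot{}_{c+1}\mathsf P_c,\\ {}_c\mathsf B_{c+m}&\subseteq{}_c\mathsf Q_{c+1}\cdot{}_{c+1}\mathsf P_c\cdot{}_c\mathsf B_{c+m}\subseteq{}_c\mathsf Q_{c+1}\cdot{}_{c+1}\mathsf B_{c+m}.\end{aligned}$$
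By induction the right hand sides are ${}_{c+m}\mathsf P_c$ and ${}_c\mathsf Q_{c+m}$. The opposite inclusions are in Proposition 3.3. ∎

## 7. Exceptional characters and the proof of Theorem 1.6

**7.1.** The groups $H_4$ and $E_8$ have parabolic subgroups of types $H_3$ and $E_7$ respectively. By (2.2.1), it suffices to treat these last two groups, acting on irreducible $\mathfrak h$. They are $\{\pm1\}\times\mathfrak A_5$ and $\{\pm1\}\times Sp_6(2)$. We need two facts about them.

- The element $-1$ has sign $-1$, so every homogeneous element of $A$ has odd degree.
- Exactly two irreducible characters vanish on the single class of reflections. They are $\phi_{4,3},\phi_{4,4}$ for $H_3$ and $\phi_{512,11},\phi_{512,12}$ for $E_7$; see the tables in [At, GP]. They first occur in $\mathbb C[\mathfrak h]$ in degrees $b$ and $b+1$, where $b=3$ and $b=11$ respectively.

Let $\chi$ be the one that occurs in degree $b$. Put $N=|S|$ and fix an irrational constant $c$. In this section *weight* means eigenvalue of the Euler vector field $\mathbf{eu}$, which acts on operators by commutator. A function of bidegree $(i,j)$ on $V$ has weight $i-j$.

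For any constant $a$, and dual bases $x_i$ and $y_i$, we have
$$\mathbf{eu}=\sum_ix_iD_a(y_i)+a\sum_s(1-s)\in\mathsf H_a.$$
So the standard module $\Delta_a(\psi)=\mathbb C[\mathfrak h]\otimes\psi$ has lowest weight $aN(1-\psi(s)/\psi(1))$. For irrational $a$, no two of these numbers differ by a nonzero integer. The category $\mathcal O_a$ is then semisimple, and its simple objects are the standard modules [GGOR, Section 2].

Choose $0\neq v\in e\Delta_c(\chi)$ of weight $cN+b$. We work in the $\mathcal D(\mathfrak h^{\rm reg})*W$-module $\Delta_c(\chi)[\delta^{-1}]$, whose weights lie in $cN+\mathbb Z$.

**Lemma.** *For $m\geq1$, the space ${}_{c+m}\mathsf P_c\,v$ has a least weight, equal to $(c+m)N+b$ or $(c+m)N+b+1$.*

*Proof.* Put $M_0=\Delta_c(\chi)=\mathsf H_cv$ and $M_{m+1}=\mathsf H_{c+m+1}\delta eM_m$. Then $eM_m={}_{c+m}\mathsf P_c\,v$. We show by induction that $M_m$ is a nonzero object of $\mathcal O_{c+m}$.

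Assume this for $m$. Then $M_m$ is a sum of standard modules, so $eM_m$ is nonzero and is generated over $R$ by a finite set $\Phi$ of weight vectors. Let $\mathcal S$ be the algebra generated by the Dunkl operators of $\mathsf H_{c+m+1}$.

If $g\in\mathcal S^W$ is homogeneous of degree $d$, then $e\delta^{-1}g\delta e$ has weight $-d$, and it lies in $\mathsf U_{c+m}$ by Proposition 3.3. So $g$ kills $\delta\Phi$ when $d$ is large. Hence $\mathcal S\delta\Phi$ spans a finite dimensional space. By the PBW theorem [EG, Theorem 1.3], this space generates $M_{m+1}$ over $\mathbb C[\mathfrak h]$. Thus $M_{m+1}$ is nonzero and finitely generated, with weights bounded below. This completes the induction.

If $\Delta_{c+m}(\psi)$ is a summand of $M_m$, then $(c+m)N(1-\psi(s)/\psi(1))\in cN+\mathbb Z$. As $c$ is irrational, this forces $\psi(s)=0$. The least weight of $e\Delta_{c+m}(\psi)$ is then one of the two stated numbers. ∎

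**7.2. Proof of Theorem 1.6.** Suppose that $A^m=A^{(m)}$ for some $m\geq2$. By (3.3.1), $\operatorname{gr}{}_{c+m}\mathsf P_c=\delta^mA^m$. We claim that every weight vector $p\in{}_{c+m}\mathsf P_c$ of weight less than $mN+m$ kills $v$. We use induction on the order of $p$.

The symbol of $p$ is a sum of terms $\delta^mf_1\cdots f_m$, all of the same bidegree, where the $f_i\in A$ are bihomogeneous. In each term the weights of the $f_i$ are odd and their sum is less than $m$. So one of them, which we may call $f_1$, has negative weight.

As in 2.1, choose weight vectors $p_i\in{}_{c+i}\mathsf P_{c+i-1}$ with symbols $\delta f_i$. Then $p_1v$ has weight less than $(c+1)N+b$, so $p_1v=0$ by Lemma 7.1. Subtracting the products $p_m\cdots p_1$ from $p$ lowers its order, and changes neither its weight nor $pv$. This proves the claim.

It follows that all weights of ${}_{c+m}\mathsf P_c\,v$ are at least $(c+m)N+b+m$. Since $m\geq2$, this contradicts Lemma 7.1. Hence $A^m\neq A^{(m)}$. The last sentence of the theorem now follows from Theorem 1.5. ∎

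**7.3. Corollary.** *If $W$ has a factor of type $H_3$, $H_4$, $E_7$ or $E_8$, then $\operatorname{Proj}\bigoplus A^m$ and $\operatorname{Proj}\bigoplus A^{(m)}$ are not isomorphic over $V/W$.*

*Proof.* Suppose that they are. In the notation of 6.1, the subsheaf $\mathcal L=\delta^{-1}A\cdot\mathcal O_{\mathcal Y}$ of $\mathcal O(\Xi)$ is then invertible, and $H^0(\mathcal Y,\mathcal L^m)=\delta^{-m}A^m$ for large $m$.

The section $1$ of $\mathcal L$ generates $\mathcal O(\Xi)$ away from $\Xi$. The section $\delta^{-1}\prod_s\alpha_s^\vee$ generates it at the generic points of $\Xi$. Thus these two reflexive sheaves agree in codimension one, and so they are equal. By (6.1.1), $A^m=A^{(m)}$ for large $m$, contradicting Theorem 1.6. ∎

## References

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of finite groups*, Oxford, 1985.

[BAL] P. Boixeda Alvarez and I. Losev, *Affine Springer fibers, Procesi bundles, and Cherednik algebras*, arXiv:2104.09543.

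[BCHM] C. Birkar, P. Cascini, C. Hacon and J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

[BCS] G. Bellamy, A. Craw and T. Schedler, *The semi-invariant ring as the Cox ring of a GIT quotient*, arXiv:2404.12225.

[Be] A. Beauville, *Symplectic singularities*, Invent. Math. 139 (2000).

[BEG] Yu. Berest, P. Etingof and V. Ginzburg, *Finite-dimensional representations of rational Cherednik algebras*, Int. Math. Res. Not. (2003).

[CB] W. Crawley-Boevey, *Geometry of the moment map for representations of quivers*, Compositio Math. 126 (2001).

[EG] P. Etingof and V. Ginzburg, *Symplectic reflection algebras, Calogero–Moser space, and deformed Harish-Chandra homomorphism*, Invent. Math. 147 (2002).

[GG] W. L. Gan and V. Ginzburg, *Almost-commuting variety, D-modules, and Cherednik algebras*, Int. Math. Res. Pap. (2006).

[GGOR] V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, *On the category O for rational Cherednik algebras*, Invent. Math. 154 (2003).

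[GGS] V. Ginzburg, I. Gordon and J. T. Stafford, *Differential operators and Cherednik algebras*, arXiv:0803.3349.

[GKO] E. Gorsky, O. Kivinen and A. Oblomkov, *The affine Springer fiber–sheaf correspondence*, arXiv:2204.00303.

[GKV] V. Ginzburg, M. Kapranov and E. Vasserot, *Residue construction of Hecke algebras*, Adv. Math. 128 (1997).

[GP] M. Geck and G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford, 2000.

[GS] I. Gordon and J. T. Stafford, *Rational Cherednik algebras and Hilbert schemes*, Adv. Math. 198 (2005).

[Ha] M. Haiman, *Hilbert schemes, polygraphs and the Macdonald positivity conjecture*, J. Amer. Math. Soc. 14 (2001).

[HL] D. Halpern-Leistner, *The derived category of a GIT quotient*, J. Amer. Math. Soc. 28 (2015).

[Ka] D. Kaledin, *Symplectic singularities from the Poisson point of view*, J. Reine Angew. Math. 600 (2006).

[Ki] O. Kivinen, *A Lie-theoretic generalization of some Hilbert schemes*, arXiv:2512.08532.

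[KM] J. Kollár and S. Mori, *Birational geometry of algebraic varieties*, Cambridge, 1998.

[KMM] Y. Kawamata, K. Matsuda and K. Matsuki, *Introduction to the minimal model problem*, Adv. Stud. Pure Math. 10 (1987).

[Ku] A. Kuznetsov, *Quiver varieties and Hilbert schemes*, Mosc. Math. J. 7 (2007).

[Lo] I. Losev, *Derived equivalences for symplectic reflection algebras*, Int. Math. Res. Not. (2021).

[Na] H. Nakajima, *Quiver varieties and Kac–Moody algebras*, Duke Math. J. 91 (1998).

[Ob] A. Oblomkov, *Asymptotic q,t-Fuss–Catalan numbers for type B*, arXiv:2609.11691.

[Op] E. Opdam, *A remark on the irreducible characters and fake degrees of finite real reflection groups*, Invent. Math. 120 (1995).

[Te] C. Teleman, *The quantization conjecture revisited*, Ann. of Math. 152 (2000).
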